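\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\veps}{\varepsilon}

\begin{document}

\title{A short proof of percolation in nonamenable Poisson zoos}
\author{Claude}
\date{Autonomous unpublished manuscript}
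\maketitle

\begin{abstract}
In a Poisson zoo, every vertex of an infinite graph is the root of a Poisson($\lambda$) number of random finite connected sets. Pete and Rokob proved that, on a nonamenable unimodular transitive graph, an infinite second moment of the volume forces infinite clusters at every $\lambda>0$ in two cases:
\begin{enumerate}
\item the sets are random walk traces of random length, and the graph is arbitrary;
\item the sets are arbitrary, and the graph is a free product.
\end{enumerate}
We deduce both theorems from one elementary exploration lemma, whose hypothesis is checked in each case by a short first moment computation. In the first case, the proof works on every nonamenable regular graph, with no symmetry assumption.

\medskip
\noindent\textsc{Keywords:} Poisson zoo, worms, nonamenable graphs, capacity, free products

\medskip
\noindent\textsc{AMS MSC 2020:} 60K35, 82B41, 82B43
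\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Results and questions}

The \textbf{Poisson zoo} of R\'ath and Rokob \cite{RR} is the following dependent site percolation. Throughout, $G$ is an infinite connected $d$-regular graph, with vertex set $V$ and a fixed vertex $o$. An \textbf{animal} is a nonempty finite connected subset of $V$. For each $v\in V$ we are given a probability measure $\nu_v$ on the animals containing $v$. Independently for each $v$, we sample a Poisson($\lambda$) number of independent animals from $\nu_v$. The union of all these animals is denoted by $\cS^\lambda$, and the components of the subgraph induced by $\cS^\lambda$ are the \textbf{clusters}. Let
\[
\lambda_c:=\inf\big\{\lambda>0:\ \P(\cS^\lambda\text{ has an infinite cluster})>0\big\}.
\]
We write $\E_\nu$ for expectation over an animal $H$ with law $\nu_o$.

On unimodular transitive graphs, $\E_\nu|H|^2<\infty$ implies $\lambda_c>0$; see \cite{RR,PR}. The two main theorems of Pete and Rokob \cite{PR} are converses to this in the nonamenable case, and our aim is to give a short proof of both.

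The first concerns \textbf{worms}. Here $\nu_v$ is the law of $\{X_0,\dots,X_{\cL-1}\}$, where $X$ is simple random walk from $v$, and $\cL$ is an independent positive integer whose law does not depend on $v$.

\begin{theorem}[Worms on nonamenable regular graphs]\label{t.worms}
Let $G$ be nonamenable, and let the animals be worms with $\E[\cL^2]=\infty$. Then, for every $\lambda>0$, the set $\cS^\lambda$ has an infinite cluster almost surely. In particular, $\lambda_c=0$.
\end{theorem}

Since a worm has at most $\cL$ vertices, this contains \cite[Theorem 1.1]{PR}, which assumes $\E_\nu|H|^2=\infty$ and also that $G$ is transitive and unimodular.

For the second theorem, call the zoo \textbf{unimodular} if there is a transitive unimodular group $\Gamma$ of automorphisms of $G$ such that $\nu_{\gamma v}(\gamma H)=\nu_v(H)$ for all $\gamma\in\Gamma$, $v$ and $H$. This is the standing assumption of \cite{PR}. A \textbf{cut vertex} is a vertex whose removal disconnects $G$.

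\begin{theorem}[General animals on graphs with cut vertices]\label{t.free}
Let $G$ be nonamenable and have a cut vertex, and consider a unimodular zoo with $\E_\nu|H|^2=\infty$. Then, for every $\lambda>0$, the set $\cS^\lambda$ has an infinite cluster almost surely. In particular, $\lambda_c=0$.
\end{theorem}

In a free product $G_1\star G_2$ of nontrivial graphs, each vertex separates the copy of $G_1$ through it from the copy of $G_2$ through it. Hence Theorem~\ref{t.free} contains \cite[Theorem 1.2]{PR}. In Remark~\ref{r.ends} we extend it to nonamenable graphs with more than one end. We do not discuss the separate example with a unique infinite cluster in \cite[Proposition 1.4]{PR}.

Nor do we settle \cite[Question 1.3]{PR}, which asks about general animals on general nonamenable graphs. The following case, covered by neither theorem, seems a good test.

\begin{question}[Vertical segments]
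On the product $\mathbb{T}_3\times\Z$ of the $3$-regular tree and the line, let the animals be segments of random length $\cL$ in the $\Z$ direction. Is there a length distribution with $\E[\cL^2]=\infty$ and $\lambda_c>0$?
\end{question}

\subsection{Proof strategy, and comparison with the original proofs}

For worms, Pete and Rokob explore the cluster in generations. A new generation consists of worms that touch the new part of the boundary and otherwise avoid the explored set. To keep this new part large, they prove by induction that the generations grow geometrically. This takes a first moment bound, based on capacity and on the positive speed of the walk, a bound on overlaps, based on unimodularity, and a variance bound. For free products they give a second argument. It embeds a Galton--Watson tree in the cluster, after finding a factor of the product in which the animals grow well and steering the exploration towards that factor.

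We reveal one random set at a time, and \emph{look at the geometry only when the exploration has stopped}. The expected gain from a random set can only decrease as the explored region grows. So, if the exploration stops at a finite set $A$, the expected gains along the way add up to at least the total expected volume, outside $A$, of the random sets attached to $A$. If the latter is always at least $2|A|$, then stopping requires the actual gains to be at most half of the expected ones, and this is unlikely. This is Lemma~\ref{l.explo}.

What remains is a first moment bound for a \emph{deterministic} set $A$. For worms we may count every worm that hits $A$, however often it returns. For general animals, the choice of a good factor is replaced by a subtraction: weighted by volume, there are more animals within distance $1$ of a vertex than there are animals containing a given neighbour of it. Neither proof needs a variance bound, a growth rate, or a branching process.

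\subsection{Further related works}

Several of our ingredients come from \cite{PR}: truncating the animals, using linear capacity for worms, and, for general animals, size-biasing by mass transport, bounding overlaps by the first moment, and combining cut vertices with sprinkling. We prove what we need of them. The linearity of capacity goes back to \cite{Teixeira,BNP}, and the first entrance decomposition in Lemma~\ref{l.worms} is the usual one for \textbf{random interlacements} and their finitary version \cite{Sznitman,Bowen}.

Applying an isoperimetric inequality only to the final set of an exploration is the idea behind the bound $p_c\le 1/(1+h)$ of Benjamini and Schramm \cite[Theorem 2]{BS} for \textbf{Bernoulli percolation}. Lemma~\ref{l.explo} adapts their argument to random sets. Their law of large numbers is replaced by the standard exponential supermartingale that compares a sum with the sum of its conditional expectations, as in Freedman \cite{Freedman}. For martingale explorations of finite random hypergraphs, see \cite{BR}. For independent edges, Hartarsky, Severo and Teixeira \cite{HST} have recently obtained percolation from much weaker weighted isoperimetric inequalities.

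Other models built from finite random walks on nonamenable graphs include the social network model \cite{HMQS} and the frog model with finite lifespan \cite{ARHS}. For Poisson zoos on regular trees, Betz, Drewitz, Klippel and M\"onch \cite{BDKM} treat the complementary regime of finite second moment, and show that the percolation and susceptibility thresholds agree there. We know of no earlier proof of the two theorems of \cite{PR} besides the original ones.

\subsection{Structure of the paper}

Section~\ref{s.prelim} recalls capacity and size-biasing, and Section~\ref{s.moment} contains the two first moment bounds. In Section~\ref{s.explo} we prove the exploration lemma and deduce the theorems. A reader interested only in worms needs just Lemmas~\ref{l.cap}, \ref{l.worms} and~\ref{l.explo}, and Subsection~\ref{ss.worms}.

\section{Preliminaries}\label{s.prelim}

\subsection{Graphs and Poisson processes}

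Let $\ball(A,r)$ be the set of vertices within distance $r$ of a set or vertex $A$. The \textbf{Cheeger constant} $h$ is the largest number such that
\begin{equation}\label{e.cheeger}
|\ball(A,1)|\ge(1+h)\,|A|\qquad\text{for all finite }A\subset V,
\end{equation}
and $G$ is \textbf{nonamenable} if $h>0$. We assume this from now on.

A Poisson process on a countable set is a family of independent Poisson counts, and a sum of independent Poisson processes is a Poisson process whose intensity is the sum of the intensities. Thus the animals of the zoo, with their roots forgotten, form a Poisson process of intensity $\lambda\mu$, where
\[
\mu:=\sum_{v\in V}\nu_v .
\]
For the same reason, $\cS^\lambda$ is stochastically increasing in $\lambda$. We will twice use the inequality
\begin{equation}\label{e.exp}
1-e^{-u}\ge u/2\qquad\text{for }0\le u\le1 .
\end{equation}

\subsection{Random walks and capacity}

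Let $P_x$ and $E_x$ refer to simple random walk $X$ started at $x$, and let $Q$ be its transition operator on $\ell^2(V)$. The one nontrivial result that we quote is the classical theorem of Kesten, Dodziuk and Mohar \cite[Section 6.2]{LP}: \emph{on a nonamenable regular graph, $\|Q\|<1$.} Put
\[
\kappa:=1-\|Q\|\in(0,1].
\]
For finite $A\subset V$, let $\tau_A:=\inf\{n\ge0:X_n\in A\}$. Define the \textbf{equilibrium measure} and the \textbf{capacity} of $A$ by
\[
e_A(x):=\mathbf 1_A(x)\,P_x(X_n\notin A\text{ for all }n\ge1),
\qquad
\capa(A):=\sum_{x\in A}e_A(x).
\]

\begin{lemma}[Linear capacity \cite{Teixeira,BNP}]\label{l.cap}
Every finite $A\subset V$ has $\capa(A)\ge\kappa|A|$.
\end{lemma}

\begin{proof}
Let $f(x):=P_x(\tau_A<\infty)$. Since $\sum_n\|Q\|^n<\infty$, the walk visits $A$ finitely often, and splitting according to the last visit gives $f=\sum_{n\ge0}Q^ne_A\in\ell^2(V)$. Thus $e_A=f-Qf$. As $f=1$ on $A$,
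\[
\capa(A)=\langle f,e_A\rangle=\langle f,f-Qf\rangle\ge\kappa\|f\|^2\ge\kappa|A|. \qedhere
\]
\end{proof}

\subsection{Unimodularity and size-biasing}

This subsection is not used for worms. A transitive group $\Gamma$ of automorphisms is \textbf{unimodular} if the mass transport principle $\sum_vF(v,x)=\sum_vF(x,v)$ holds for all $x\in V$ and all diagonally $\Gamma$-invariant $F:V^2\to[0,\infty]$. In a unimodular zoo, given $r\ge0$ and a function $\varphi\ge0$, we may apply it to
$F(v,x):=\sum_{H:\,\dist(x,H)\le r}\nu_v(H)\,\varphi(|H|)$. This gives the \textbf{size-biasing} identity
\begin{equation}\label{e.bias}
\sum_{H:\ \dist(x,H)\le r}\mu(H)\,\varphi(|H|)=\E_\nu\big[\varphi(|H|)\,|\ball(H,r)|\big]
\qquad\text{for all }x\in V .
\end{equation}
We write $m_1:=\E_\nu|H|$ and $m_2^R:=\E_\nu\big[|H|^2;\,|H|\le R\big]$. The case $r=0$, $\varphi=1$ of \eqref{e.bias} reads
\begin{equation}\label{e.m1}
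\mu\{H:x\in H\}=m_1\qquad\text{for all }x\in V.
\end{equation}

\section{First moment bounds}\label{s.moment}

\subsection{Worms hitting a finite set}

Write $H_\ell:=\{X_0,\dots,X_{\ell-1}\}$. In the next lemma, one factor of $\ell$ comes from the possible times of hitting $A$, and the other from the volume of the worm.

\begin{lemma}[Volume outside a set]\label{l.worms}
For every finite $A\subset V$ and every $\ell\ge1$,
\[
\sum_{v\in V}E_v\big[\,|H_\ell\setminus A|\,;\ \tau_A<\ell\,\big]\ \ge\ \Big(\frac{\kappa^2\ell^2}{2}-\ell\Big)|A| .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l.cap} for singletons, at any given time the walk is making its last visit to its current position with probability at least $\kappa$. Hence $E_x|H_n|\ge\kappa n$ for all $x$ and $n$. Since $G$ is regular, a path and its reversal have the same probability, so for $x\in A$ and $s\ge0$,
\[
\sum_{v}P_v(\tau_A=s,\ X_s=x)=P_x(X_1,\dots,X_s\notin A)\ge e_A(x).
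\]
Counting only the vertices visited from time $\tau_A$ on, and using the Markov property and Lemma~\ref{l.cap}, we get
\[
\sum_vE_v\big[\,|H_\ell|\,;\ \tau_A<\ell\,\big]
\ \ge\ \sum_{s=0}^{\ell-1}\sum_{x\in A}e_A(x)\,\kappa(\ell-s)
\ \ge\ \frac{\kappa^2\ell^2}{2}\,|A| .
\]
It remains to subtract $\sum_vE_v|H_\ell\cap A|\le\sum_{s<\ell}\sum_vP_v(X_s\in A)=\ell|A|$.
\end{proof}

\subsection{General animals behind a cut vertex}

Assume the hypotheses of Theorem~\ref{t.free}. By transitivity, all vertices are cut vertices. For each $x\ne o$, choose a neighbour $x'$ of $x$ in a component of $G\setminus\{x\}$ that does not contain $o$. Let $o'$ be any neighbour of $o$. In both cases, every path from $o$ to $x'$ contains $x$. Given an integer $R\ge1$, define the family of animals
\[
\cH_x:=\big\{H:\ |H|\le R,\ \ \dist(x',H)\le1,\ \ x\notin H\big\}.
\]

\begin{lemma}[Large and almost disjoint families]\label{l.free}\
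\begin{enumerate}
\item[\textup{(a)}] For every $x\in V$, we have $\sum_{H\in\cH_x}\mu(H)\,|H|\ge h\,m_2^R$.
\item[\textup{(b)}] Every animal belongs to $\cH_x$ for at most two vertices $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Give weight $\mu(H)|H|$ to each animal with $|H|\le R$. By \eqref{e.bias} with $r=1$ and \eqref{e.cheeger}, those within distance $1$ of $x'$ have total weight at least $(1+h)\,m_2^R$. By \eqref{e.bias} with $r=0$, those containing $x$ have total weight $m_2^R$. Subtract.

(b) Fix a shortest path from $o$ to $H$. If $H\in\cH_x$, then $H\cup\{x'\}$ is connected and avoids $x$, so this path contains $x$. Since $\dist(x,H)\in\{1,2\}$, the vertex $x$ lies one or two steps before the end of the path.
\end{proof}

\section{The exploration process}\label{s.explo}

\subsection{Expansion in mean implies survival}

In the following lemma, reaching any vertex of the \textbf{trigger} $T_i$ gives access to the random set $W_i$.

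\begin{lemma}[Exploration lemma]\label{l.explo}
Let $I$ be countable and $1\le K<\infty$. Let $(T_i)_{i\in I}$ be deterministic subsets of $V$, with each vertex in only finitely many of them. Let $(W_i)_{i\in I}$ be independent random subsets of $V$ with $|W_i|\le K$. For each $i$, draw an arrow from every vertex of $T_i$ to every vertex of $W_i$. Suppose that
\begin{equation}\label{e.expand}
\sum_{i:\ T_i\cap A\ne\emptyset}\E|W_i\setminus A|\ \ge\ 2|A|\qquad\text{for every finite }A\subset V.
\end{equation}
Then, almost surely, there is a vertex from which infinitely many vertices can be reached along arrows.
\end{lemma}

\begin{proof}
For deterministic $A$, put $g(i,A):=\E|W_i\setminus A|$, and note that this is decreasing in $A$.

Enumerate $I$ and fix a finite set $C_0\subset V$. At step $n\ge1$, take the first unused index $i_n$ whose trigger meets $C_{n-1}$, reveal $W_{i_n}$, and set
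\[
C_n:=C_{n-1}\cup W_{i_n},\qquad g_n:=g(i_n,C_{n-1}).
\]
If there is no such index, set $C_n:=C_{n-1}$ and $g_n:=0$. Every vertex of $C:=\bigcup_nC_n$ can be reached from $C_0$ along arrows.

Let $\cF_n$ be generated by the first $n$ steps. The gain $\Delta_n:=|C_n|-|C_{n-1}|$ lies in $[0,K]$, and $\E[\Delta_n\mid\cF_{n-1}]=g_n$ by independence. So \eqref{e.exp} gives
$\E[e^{-\Delta_n/K}\mid\cF_{n-1}]\le1-g_n/(2K)\le e^{-g_n/(2K)}$. In other words,
\[
M_n:=\exp\Big(\frac{g_1+\dots+g_n-2|C_n|}{2K}\Big)
\]
is a supermartingale.

If $C$ is finite, then the exploration stops after finitely many steps, having used exactly the indices whose triggers meet $C$. By the monotonicity of $g$, and by \eqref{e.expand} with $A=C$,
\[
\sum_{n\ge1}g_n\ \ge\sum_{i:\ T_i\cap C\ne\emptyset}g(i,C)\ \ge\ 2|C| ,
\]
so $M_n\ge1$ for all large $n$. Fatou's lemma now yields
\[
\P(|C|<\infty)\le\E\big[\liminf_nM_n\big]\le M_0=e^{-|C_0|/K}.
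\]
If $C$ is infinite, then one of the finitely many vertices of $C_0$ is as required. Since $|C_0|$ can be taken arbitrarily large, such a vertex exists almost surely.
\end{proof}

\subsection{Percolation of worms}\label{ss.worms}

\begin{proof}[Proof of Theorem~\ref{t.worms}]
We may assume $\lambda\le1$. Let $I$ be the set of nearest neighbour paths $w=(w_0,\dots,w_{\ell-1})$, not necessarily self-avoiding, with $1\le\ell\le R$. The numbers of worms with these trajectories are independent Poisson variables, with means $u_w:=\lambda\,\P(\cL=\ell)\,d^{1-\ell}\le1$. Let $T_w$ be the set of vertices of $w$. Let $W_w:=T_w$ if some worm has trajectory $w$, and $W_w:=\emptyset$ otherwise. The first case has probability at least $u_w/2$, by \eqref{e.exp}. Hence, for every finite $A$, Lemma~\ref{l.worms} gives
\begin{align*}
\sum_{w:\ T_w\cap A\ne\emptyset}\E|W_w\setminus A|
&\ \ge\ \frac\lambda2\sum_{\ell=1}^R\P(\cL=\ell)\sum_vE_v\big[\,|H_\ell\setminus A|\,;\ \tau_A<\ell\,\big]\\
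&\ \ge\ \frac\lambda2\,\E\Big[\frac{\kappa^2\cL^2}{2}-\cL\,;\ \cL\le R\Big]\,|A| .
\end{align*}
Since $\kappa^2\cL^2/2-\cL\ge\kappa^2\cL^2/4-\kappa^{-2}$ and $\E[\cL^2]=\infty$, the coefficient of $|A|$ is at least $2$ for large $R$. So Lemma~\ref{l.explo} applies, with $K=R$. The two ends of any arrow lie on a common worm, hence there is an infinite cluster almost surely.
\end{proof}

\subsection{Percolation of general animals}

\begin{proof}[Proof of Theorem~\ref{t.free}]
If $m_1=\infty$, then $\cS^\lambda=V$ almost surely, by \eqref{e.m1}. So let $m_1<\infty$, and put $\veps:=\lambda/(d+2)$. For each $x\in V$, take a Poisson process $\cX_x$ with intensity $\veps\mu$ restricted to $\cH_x$, and a Poisson process $\cY_x$ with intensity $\veps\nu_{x'}$, all independent. By Lemma~\ref{l.free}(b), and since each vertex equals $x'$ for at most $d$ vertices $x$, these intensities add up to at most $(2+d)\veps\mu=\lambda\mu$. We may therefore realize all these processes as parts of the zoo.

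Let $T_x:=\{x\}$. If $\cY_x$ is nonempty, so that $x'\in\cS^\lambda$, let $W_x$ be the union of the animals of $\cX_x$. Otherwise let $W_x:=\emptyset$. These sets are independent, and $W_x\subseteq\ball(x,R+1)$, so their sizes are uniformly bounded.

For $z\in V$, put $a(x,z):=\mu\{H\in\cH_x:z\in H\}$, which is at most $m_1$ by \eqref{e.m1}. As $1-e^{-u}\ge ue^{-u}$,
\[
\P(z\in W_x)=(1-e^{-\veps})\big(1-e^{-\veps a(x,z)}\big)\ge c\,a(x,z),
\qquad\text{where }c:=(1-e^{-\veps})\,\veps\, e^{-\veps m_1}>0 .
\]
Given a finite set $A$, sum this over $x\in A$ and $z\notin A$. Both parts of Lemma~\ref{l.free}, together with the identity $\sum_H\mu(H)|H\cap A|=m_1|A|$ from \eqref{e.m1}, give
\[
\sum_{x\in A}\E|W_x\setminus A|
\ \ge\ c\sum_{x\in A}\sum_{H\in\cH_x}\mu(H)\big(|H|-|H\cap A|\big)
\ \ge\ c\,\big(h\,m_2^R-2m_1\big)\,|A| .
\]
Since $c$ does not depend on $R$, and $m_2^R\to\infty$, Lemma~\ref{l.explo} applies for large $R$.

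An arrow from $x$ ends in the cluster of $x'$, and if $x\in\cS^\lambda$, this is also the cluster of $x$. By induction, every vertex reached from $x$ along one or more arrows lies in the cluster of $x'$. Hence there is an infinite cluster almost surely.
\end{proof}

\begin{remark}[More than one end]\label{r.ends}
Theorem~\ref{t.free} remains true if, instead of a cut vertex, $G$ has a ball $\ball(o,r)$ whose removal leaves at least two infinite components. Choose $s$ with $(1+h)^s\ge|\ball(o,r)|+h$, and put $t:=r+2s+1$ and $N:=|\ball(o,t+2r)|$. Let $x'$ be a vertex at distance $r+s+1$ from $x$, in an infinite component of $G\setminus\ball(x,r)$ not containing $o$. Let $\cH_x$ consist of the animals with $|H|\le R$ that meet $\ball(x',s)$ and avoid $\ball(x,r)$; they all lie in that component.

Lemma~\ref{l.free}(a) follows from \eqref{e.bias} by the same subtraction, because $|\ball(H,s)|\ge(1+h)^s|H|$ and $|\ball(H,r)|\le|\ball(o,r)|\,|H|$. If $H\in\cH_x$, then $\dist(x,H)\le t$, and a fixed shortest path from $o$ to $H$ meets $\ball(x,r)$, so it ends within distance $t+2r$ of $x$. Thus Lemma~\ref{l.free}(b) holds with $N$ in place of $2$.

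Now take $\veps:=\lambda/(2N)$, give $\cY_x$ the intensity $\veps\sum_{v\in\ball(x,t)}\nu_v$, and replace the event that $\cY_x$ is nonempty by the event that it covers $\ball(x,t)$. This event has probability at least $(1-e^{-\veps})^N$, and it joins $x$ to all animals of $\cX_x$. The last display then holds with $c=(1-e^{-\veps})^N\veps e^{-\veps m_1}$ and with $Nm_1$ in place of $2m_1$, and Lemma~\ref{l.explo} applies as before.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Freedman}
Freedman, D.:
Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product.
\textit{Ann. Probab.} \textbf{1}, (1973), 910--925.
\end{thebibliography}

\end{document}
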